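\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cu}{\overline{c}}
\newcommand{\cl}{\underline{c}}

\begin{document}

\title{Generalized $(s,S)$ policies for inventory problems with concave ordering costs and logconcave demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the periodic-review inventory problem with a concave ordering cost, Porteus proved in 1971--72 that a generalized $(s,S)$ policy is optimal when each demand density is a convolution of one-sided P\'olya and uniform densities. All such densities are logconcave, but many common logconcave densities (truncated normal, Weibull, gamma with noninteger shape) are not of this form. We show that logconcavity alone is sufficient. The main step is that convolution with any logconcave distribution preserves quasi-$K$-convexity. The result covers backlogging and lost sales, real and integer demands, finite and infinite horizons, and joint ordering and pricing. We also show that logconcavity is necessary: for every other demand density with finite mean, there is a problem with three suppliers and a linear shortage cost in which no generalized $(s,S)$ policy is optimal.
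\end{abstract}
\noindent\emph{Keywords:} inventory control; concave ordering cost; generalized $(s,S)$ policy; logconcave distribution; quasi-$K$-convexity; strong unimodality.

\noindent 2020 Mathematics Subject Classification: Primary 90B05; Secondary 90C39, 60E15, 93E20

\section{Introduction}
Let $\X$ be $\R$ or $\Z$, and consider a single item whose inventory level is reviewed in periods $n=1,\dots,N$. A level $x\in\X$ may be raised at once to any $y\ge x$ at cost $c(y-x)$, where $c$ is increasing and concave with $c(0)=0$. (The words ``increasing'' and ``decreasing'' are used in the weak sense.) A demand $D_n\ge0$ then occurs and a holding or shortage cost $\ell(y-D_n)$ is charged. If the demands are independent, shortages are backlogged and the discount factor is $\alpha\in(0,1]$, the minimal expected cost satisfies
\begin{equation}\label{e1.1}
\begin{aligned}
V_n(x)&=\min_{y\ge x}\{c(y-x)+G_n(y)\},\\
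G_n(y)&=E\left[\ell(y-D_n)+\alpha V_{n+1}(y-D_n)\right].
\end{aligned}
\end{equation}
Concave costs describe setup charges, incremental quantity discounts, and the choice among suppliers with different fixed and unit costs, for which $c(z)=\min_i(K_i+\gamma_iz)$, $z>0$. An order-up-to rule $y(\cdot)$ is called a \emph{generalized $(s,S)$ rule} if for some $s\in\X\cup\{-\infty\}$,
\begin{equation}\label{e1.2}
y(x)=x\;\;\mbox{for}\;\;x\ge s,\qquad y(x')\ge y(x)\ge s\;\;\mbox{for}\;\;x'<x<s.
\end{equation}
Thus an order is placed exactly when the inventory is below one threshold, and a lower inventory is raised to a higher level. Here $S=\inf_{x<s}y(x)$. A policy that uses such a rule in every period is a generalized $(s,S)$ policy.

For a single supplier, the optimality of $(s,S)$ policies was established by Scarf \cite{Sc} and Veinott \cite{Ve} with no restriction on the shape of the demand distribution. For concave $c$ the shape matters. Porteus \cite{P71} introduced the rules (\ref{e1.2}) and the class of quasi-$K$-convex functions, and proved that a generalized $(s,S)$ policy is optimal when the demands have one-sided P\'olya densities. These are translates of finite or infinite convolutions of exponential densities \cite{Sch}. In \cite{P72} he also allowed finitely many uniform factors; see \cite{P02} for a textbook account. Chen, Zhang and Zhou \cite{CZZ} added pricing decisions, again for P\'olya or uniform randomness. Fox, Metters and Semple \cite{FMS} were able to treat every logconcave density in the special case of two suppliers, one of which has no fixed cost. For piecewise linear concave $c$ and arbitrary demand, Benjaafar, Chen and Yu \cite{BCY} showed that the generalized $(s,S)$ form holds outside a bounded interval of inventory levels, and gave further conditions under which it holds everywhere. These results leave two questions, which to our knowledge have remained open.
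\begin{itemize}
\item[(Q1)] For a general concave ordering cost, can the distributional hypothesis of \cite{P71,P72} be weakened to logconcavity?
\item[(Q2)] Can it be weakened any further?
\end{itemize}

We answer (Q1) affirmatively and (Q2) negatively. In Section 2 we prove that convolution with a logconcave distribution preserves quasi-$K$-convexity, with the same $K$. In Section 3 we deduce the optimality of generalized $(s,S)$ policies for time-dependent data, for backlogging or lost sales, for the discounted infinite horizon, and for the model with pricing. In Section 4 we construct, for each demand density with finite mean that is not logconcave, a problem that meets all the cost assumptions of Section 3 and has no optimal policy of this form. Section 5 gives concluding remarks and shows that our condition on the shortage cost cannot be dropped. The lemmas are proved in Section 6.

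The approach is suggested by the work of Lin and Yao \cite{LY} on optimal stopping. There, threshold rules had been known to be optimal for a few special reward functions, and logconcavity was identified as the reason. It makes the ratio of a function to its translate monotone, so that a comparison made at one level extends to all levels on one side of it (\textit{cf.} \cite[Remark 2.2 and Lemmas 2.3, 2.4]{LY}). We apply this idea to the demand density instead of the reward. Two increments of a convolution are compared at one level, by subtracting a multiple of one from the other as in the classical single-crossing argument of total positivity \cite{Ka}. For $K=0$ the sign of the remaining weight is all that is needed, and one recovers the theorem of Ibragimov \cite{Ib}. For $K>0$ its sign is not enough. We use the monotone ratio a second time, to write the remainder as a mixture of increments cut off at thresholds, each of which loses at most $K$.

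We mention two related lines of work. Under the long-run average criterion with continuous review, ordinary $(s,S)$ policies are optimal for very general ordering costs when demand is Brownian \cite{HYZ} or a renewal process \cite{PJN}. In those models the initial inventory does not affect the cost, whereas (\ref{e1.2}) is a statement about every inventory level. In the opposite direction, Rossi, Chen and Tarim \cite{RCT} have shown that with a setup cost and a bound on the order size, the set of levels at which one orders need not be an interval.

\section{Quasi-$K$-convexity under logconcave convolution}
A random variable $D$ with values in $\X$ is called \emph{logconcave} if it is constant or has a logconcave density $f$. For $\X=\Z$, $f$ is the mass function, and logconcavity means that its support is an interval of integers and $f(j)^2\ge f(j-1)f(j+1)$ for all $j$. A logconcave $D$ has a finite mean. Intervals are understood to be intersected with $\X$, and every function on $\Z$ is regarded as continuous.

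Let $K\ge0$. Following Porteus \cite{P71}, we call $g:\X\to\R$ \emph{quasi-$K$-convex with changeover} $a\in\X\cup\{\pm\infty\}$ if
\begin{equation}\label{e2.1}
g\;\mbox{is decreasing on}\;(-\infty,a],\qquad g(x)\le g(x')+K\;\;\mbox{for}\;\;a\le x\le x'.
\end{equation}
Such a function has the property
\begin{equation}\label{e2.2}
g(x)>g(x')+K\;\mbox{for some}\;x'>x\quad\Longrightarrow\quad g\;\mbox{is decreasing on}\;(-\infty,x].
\end{equation}
Since its hypothesis is a strict inequality, property (\ref{e2.2}) passes to finite pointwise limits.

\begin{thm}\label{t2.1}
Let $D$ be logconcave. Let $g:\X\to\R$ be continuous and quasi-$K$-convex with a finite changeover, and suppose $E|g(y-D)|<\infty$ for all $y\in\X$. Then $G(y):=Eg(y-D)$ is continuous and quasi-$K$-convex.
\end{thm}

\begin{rem}
The variable $D$ need not be nonnegative here. For $K=0$, Theorem \ref{t2.1} expresses the strong unimodality of logconcave laws, due to Ibragimov \cite{Ib} on $\R$ and to Keilson and Gerber \cite{KG} on $\Z$. For $K>0$ it extends the preservation results of \cite{P71,P72}.
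\end{rem}

\begin{rem}\label{r2.2}
The densities in \cite{P71,P72} are built from exponential and uniform factors. Each of them therefore has either bounded support or an infinite exponential moment. This excludes the normal density truncated to $[0,\infty)$ and the Weibull densities with shape parameter greater than $1$. Their Laplace transforms are also meromorphic in the plane, which excludes the gamma densities with noninteger shape greater than $1$. All of these are logconcave.
\end{rem}

The proof rests on two lemmas. Fix points of $\X$ with
\begin{equation}\label{e2.3}
y_1<y_2,\qquad y_3<y_4,\qquad y_1\le y_3,\qquad y_2\le y_4,
\end{equation}
and for $u\in\X$ let
$$
\omega_0(u)=P(y_1<u+D\le y_2),\qquad \omega_1(u)=P(y_3<u+D\le y_4).
$$
In both lemmas, $D$ is assumed to have a logconcave density.

\begin{lem}\label{l2.1}
The ratio $R(u):=\omega_1(u)/\omega_0(u)\in[0,\infty]$ is increasing on the set $\{u:\omega_0(u)+\omega_1(u)>0\}$.
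\end{lem}

\begin{lem}\label{l2.2}
Let $a\in\X$. Either $\omega_0=0$ on $(a,\infty)$, or there exist $\lambda\in[0,\infty)$ and an increasing function $\rho:(a,\infty)\to[0,1]$ such that
\begin{equation}\label{e2.4}
\omega_1-\lambda\omega_0\le0\;\;\mbox{on}\;\;(-\infty,a],\qquad \omega_1-\lambda\omega_0=\rho\,\omega_1\;\;\mbox{on}\;\;(a,\infty).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t2.1}]
If $D$ is constant, $G$ is a translate of $g$. So assume that $D$ has a logconcave density, and let $a$ be the changeover of $g$. In step 1 we approximate $g$ by step functions. In step 2 we show that, under (\ref{e2.3}),
\begin{equation}\label{e2.5}
G(y_1)<G(y_2)\quad\Longrightarrow\quad G(y_3)\le G(y_4)+K.
\end{equation}
In step 3 we find a changeover of $G$.

{\it Step 1.} By (\ref{e2.1}), for $x_-\le x\le x_+$,
\begin{equation}\label{e2.6}
g(a)-K\le g(x)\le\max\{g(x_-),\,g(x_+)+K\}.
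\end{equation}
Hence $G$ is continuous by dominated convergence. For $m\ge1$ let $J=m^2$, and let $t_j=a+j/m$ if $\X=\R$ and $t_j=a+j$ if $\X=\Z$. Put $\Delta_j=g(t_j)-g(t_{j-1})$ and
$$
g_m(x)=g(t_{-J})+\sum_{j=-J+1}^{J}\Delta_j\one_{\{x\ge t_j\}},\qquad G_m(y)=Eg_m(y-D).
$$
Then $g_m\to g$ pointwise. Also $g_m(x)$ is the value of $g$ at a point between $\min\{x-1,a\}$ and $\max\{x,a\}$, so that by (\ref{e2.6}),
$$
|g_m(x)|\le|g(x-1)|+|g(x)|+|g(a)|+K.
$$
Therefore $G_m\to G$ pointwise. By (\ref{e2.1}),
\begin{equation}\label{e2.7}
\Delta_j\le0\;\;\mbox{for}\;\;j\le0,\qquad\sum_{j=i}^{k}\Delta_j\ge-K\;\;\mbox{for}\;\;1\le i\le k,
\end{equation}
and by the definition of $g_m$,
\begin{equation}\label{e2.8}
G_m(y_2)-G_m(y_1)=\sum_j\Delta_j\omega_0(t_j),\qquad G_m(y_4)-G_m(y_3)=\sum_j\Delta_j\omega_1(t_j).
\end{equation}

{\it Step 2.} Suppose $G(y_1)<G(y_2)$. If $\omega_0$ vanished on $(a,\infty)$, then (\ref{e2.7}) and (\ref{e2.8}) would give $G_m(y_2)\le G_m(y_1)$ for all $m$, a contradiction. So Lemma \ref{l2.2} provides $\lambda$ and $\rho$, which do not depend on $m$. Write $\rho_0=0$ and $\rho_j=\rho(t_j)$ for $j\ge1$. By (\ref{e2.4}), (\ref{e2.7}) and (\ref{e2.8}),
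\begin{align*}
&G_m(y_4)-G_m(y_3)-\lambda\left[G_m(y_2)-G_m(y_1)\right]\\
&\qquad=\sum_{j=-J+1}^{0}\Delta_j\left[\omega_1(t_j)-\lambda\omega_0(t_j)\right]+\sum_{j=1}^{J}\Delta_j\rho_j\omega_1(t_j)\\
&\qquad\ge\sum_{j=1}^{J}\Delta_j\rho_j\omega_1(t_j)\\
&\qquad=\sum_{i=1}^{J}(\rho_i-\rho_{i-1})\,E\Bigg[\sum_{j=i}^{J}\Delta_j\one_{\{y_3-D<t_j\le y_4-D\}}\Bigg].
\end{align*}
For each value of $D$, the inner sum runs over a (possibly empty) block of consecutive positive indices, so it is at least $-K$ by (\ref{e2.7}). The weights $\rho_i-\rho_{i-1}$ are nonnegative and their sum is $\rho_J\le1$. Thus the last line is at least $-K$. Letting $m\to\infty$ gives
$$
G(y_4)-G(y_3)\ge\lambda\left[G(y_2)-G(y_1)\right]-K\ge-K,
$$
which is (\ref{e2.5}).

{\it Step 3.} Let $a'=\sup\{y\in\X:G\mbox{ is decreasing on }(-\infty,y]\}$, with $\sup\emptyset=-\infty$. By continuity, $G$ is decreasing on $(-\infty,a']$. If $a'<y_3<y_4$, there are $y_1<y_2\le y_3$ with $G(y_1)<G(y_2)$, and (\ref{e2.5}) yields $G(y_3)\le G(y_4)+K$. When $a'$ is finite, this inequality also holds for $y_3=a'$. For $\X=\R$ that follows by continuity, and for $\X=\Z$ it follows from (\ref{e2.5}) with $y_1=a'$ and $y_2=a'+1$. So $a'$ is a changeover of $G$.
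\end{proof}

\section{Optimal ordering under concave costs}
Let $\mathcal{C}$ be the class of increasing concave functions $c$ on $[0,\infty)$ with $c(0)=0$ and $\cu:=\lim_{z\downarrow0}c'(z+)<\infty$. A setup cost $c(0+)>0$ is allowed. Write $\cl:=\lim_{z\to\infty}c'(z+)$. Every $c\in\mathcal{C}$ is subadditive and satisfies
\begin{equation}\label{e3.1}
c(z+w)\ge c(z)+\cl\,w\quad\mbox{and}\quad c(z)\le c(0+)+\cu z\qquad(z,w\ge0).
\end{equation}
Define
$$
K_c(\gamma)=\sup_{z\ge0}\{c(z)-\gamma z\},\qquad\Gamma_c=\{\gamma\in[\cl,\cu]:K_c(\gamma)<\infty\}.
$$
Then $\cu\in\Gamma_c$. If $\gamma$ is a supergradient of $c$ at some $z>0$, then $\gamma\in\Gamma_c$ and $c(z)=K_c(\gamma)+\gamma z$. For a function $G$ on $\X$ we write $G^{\gamma}(y)=G(y)+\gamma y$. Let $\mathcal{V}(c)$ be the class of continuous functions $v:\X\to[0,\infty)$ such that
\begin{align}
&v(x)\le c(z)+v(x+z)\;\;\mbox{for all}\;\;x\in\X\;\mbox{and}\;z\in[0,\infty),\label{e3.2}\\
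&v(x)+\cl\,x\;\;\mbox{is decreasing on}\;\;(-\infty,0].\label{e3.3}
\end{align}
It contains $\cl\,x^-$, where $x^-=\max\{-x,0\}$. When $c(0+)=0$ it also contains $c((M-x)^+)$ for each $M\ge0$, the cost of bringing the inventory up to $M$.

We now let the data in (\ref{e1.1}) depend on $n$, and let a fraction $\theta\in[0,1]$ of any shortage be backlogged. Thus $\theta=1$ is full backlogging and $\theta=0$ is lost sales; only these two values are allowed when $\X=\Z$. The demands $D_n\ge0$ are independent. With $\psi(x)=x^+-\theta x^-$, the dynamic programming equations are
\begin{equation}\label{e3.4}
\begin{aligned}
V_n(x)&=\min_{y\ge x}\{c_n(y-x)+G_n(y)\},\\
G_n(y)&=E\left[\ell_n(y-D_n)+\alpha V_{n+1}(\psi(y-D_n))\right],
\end{aligned}
\end{equation}
for $n=N,\dots,1$. We assume that $c_1,\dots,c_{N+1}\in\mathcal{C}$, that the terminal cost $V_{N+1}$ belongs to $\mathcal{V}(c_{N+1})$, and that for $n\le N$:
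\begin{itemize}
\item[(A1)] $\ell_n:\X\to[0,\infty)$ is continuous, $E\ell_n(y-D_n)<\infty$ for all $y$, and $c_n(z)+\ell_n(z)\to\infty$ as $z\to\infty$;
\item[(A2)] $\ell_n(x)+(\cu_n-\alpha\theta\cl_{n+1})x$ is decreasing on $(-\infty,0]$;
\item[(A3)] $\alpha c_{n+1}(z)\le c_n(z)+\ell_n(x+z)-\ell_n(x)$ for all $x,z\ge0$.
\end{itemize}

\begin{thm}\label{t3.1}
Assume {\upshape(A1)--(A3)} and let each $D_n$ be logconcave. Then for every $n$, the smallest minimizer $y_n(x)$ in $(\ref{e3.4})$ exists and is a generalized $(s,S)$ rule. In particular, a generalized $(s,S)$ policy is optimal.
\end{thm}

\begin{thm}\label{t3.2}
Let $c_n=c$ and $\ell_n=\ell$ for all $n$, let the demands be i.i.d.\ and logconcave, and let $\alpha<1$. Under {\upshape(A1)--(A3)}, a stationary generalized $(s,S)$ policy minimizes the expected discounted cost over the infinite horizon, for every initial inventory.
\end{thm}

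In the model with pricing we take $\X=\R$ and $\theta=1$. After ordering, the manager selects a price, or equivalently a number $d\in[0,\bar d_n]$. The demand is then $d+D_n$, and the expected revenue $R_n(d)$ is continuous and concave in $d$. Put $r_n=\max R_n-R_n\ge0$. Maximizing the expected profit amounts to replacing $G_n$ in the first line of (\ref{e3.4}) by
\begin{equation}\label{e3.5}
\widehat G_n(y)=\min_{0\le d\le\bar d_n}\{r_n(d)+G_n(y-d)\}.
\end{equation}

\begin{thm}\label{t3.3}
In the finite-horizon model with pricing, assume {\upshape(A1)--(A3)} and let each $D_n$ be logconcave. Then it is optimal to order according to a generalized $(s,S)$ policy and to choose $d$ attaining the minimum in $(\ref{e3.5})$.
\end{thm}

\begin{col}\label{c3.1}
In Theorem \ref{t3.1}, suppose $c_n(z)=\min_{1\le i\le k}(K_i+\gamma_iz)$ for $z>0$. Whenever an order is placed with supplier $i$ in period $n$, the inventory is raised to the smallest minimizer of $G_n(y)+\gamma_iy$. Thus $y_n$ is a decreasing step function with at most $k$ values below the reorder threshold.
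\end{col}

\begin{rem}
Conditions (A2) and (A3) are of the kind used in \cite{P71}. The first says that it does not pay to wait for a quantity discount while in shortage, and the second that there is no speculative motive for holding stock. For stationary costs with $\ell(x)=hx^++bx^-$ and $h\ge0$, (A3) is automatic and (A2) reads $b\ge\cu-\alpha\theta\cl$. No convexity of $\ell_n$ is required. A zero terminal cost corresponds to $c_{N+1}=0$.
\end{rem}

Three further lemmas are needed, none of which involves the demand. The first two adapt arguments of Porteus \cite{P71}, and the third is a form of the preservation property of Chen, Zhang and Zhou \cite{CZZ}. Their proofs are included in Section 6 for completeness. We call a pair $(c,G)$ \emph{coercive} if $c$ is unbounded or $G(y)\to\infty$ as $y\to\infty$.

\begin{lem}\label{l3.1}
Let $c\in\mathcal{C}$, let $G:\X\to[0,\infty)$ be lower semicontinuous, and let $(c,G)$ be coercive. Suppose that $G^{\gamma}$ satisfies $(\ref{e2.2})$ with $K=K_c(\gamma)$ for every $\gamma\in\Gamma_c$. Then the following hold.
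\begin{enumerate}
\item[\upshape(i)] The smallest minimizer $y(x)$ of $c(y-x)+G(y)$ over $y\ge x$ exists and is a generalized $(s,S)$ rule.
\item[\upshape(ii)] If $x<s$ and $\gamma$ is a supergradient of $c$ at $y(x)-x$, then $y(x)$ is the smallest minimizer of $G^{\gamma}$ on $\X$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l3.2}
Let $c\in\mathcal{C}$, let $G:\X\to[0,\infty)$ be continuous, and let $(c,G)$ be coercive. If $G^{\cu}$ is decreasing on $(-\infty,0]$, then $V(x):=\min_{y\ge x}\{c(y-x)+G(y)\}$ belongs to $\mathcal{V}(c)$.
\end{lem}

\begin{lem}\label{l3.3}
Let $F:\R\to\R$ be continuous and quasi-$K$-convex, and let $r$ be continuous and convex on $[0,\bar d]$. Then $\widehat F(y):=\min_{0\le d\le\bar d}\{r(d)+F(y-d)\}$ is continuous and quasi-$K$-convex.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t3.1} and Corollary \ref{c3.1}]
We use backward induction. Suppose $V_{n+1}\in\mathcal{V}(c_{n+1})$. For $\gamma\in\Gamma_{c_n}$ define the continuous function
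$$
g_\gamma(x)=\gamma x+\ell_n(x)+\alpha V_{n+1}(\psi(x)).
$$
For $x\le0$,
$$
g_\gamma(x)=\left[\ell_n(x)+(\gamma-\alpha\theta\cl_{n+1})x\right]+\alpha\left[V_{n+1}(\theta x)+\cl_{n+1}\theta x\right],
$$
which is decreasing by (A2), $\gamma\le\cu_n$ and (\ref{e3.3}). For $x,z\ge0$, (\ref{e3.2}) and (A3) give
\begin{align*}
g_\gamma(x)-g_\gamma(x+z)&\le-\gamma z+\ell_n(x)-\ell_n(x+z)+\alpha c_{n+1}(z)\\
&\le c_n(z)-\gamma z\le K_{c_n}(\gamma).
\end{align*}
So $g_\gamma$ is quasi-$K_{c_n}(\gamma)$-convex with changeover $0$. By (\ref{e3.1}) and (\ref{e3.2}), $V_{n+1}$ grows at most linearly at $-\infty$. Since $D_n\ge0$ and $ED_n<\infty$, it follows from (A1) that $E|g_\gamma(y-D_n)|<\infty$ for all $y$. By Theorem \ref{t2.1},
\begin{equation}\label{e3.6}
G_n^{\gamma}(y)=Eg_\gamma(y-D_n)+\gamma ED_n\;\;\mbox{is continuous and quasi-$K_{c_n}(\gamma)$-convex}.
\end{equation}
Because $D_n\ge0$, we also have
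\begin{equation}\label{e3.7}
G_n^{\cu_n}\;\;\mbox{is decreasing on}\;\;(-\infty,0].
\end{equation}
The pair $(c_n,G_n)$ is coercive by (A1) and Fatou's lemma. Now Lemma \ref{l3.1}(i) shows that $y_n$ is a generalized $(s,S)$ rule, and Lemma \ref{l3.2} gives $V_n\in\mathcal{V}(c_n)$. This completes the induction. The rules $y_n$ are piecewise monotone, hence measurable, and they attain the minima in (\ref{e3.4}). They therefore form an optimal policy. The corollary follows from Lemma \ref{l3.1}(ii), since the unit cost of a cheapest supplier for an order of size $z$ is a supergradient of $c_n$ at $z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3.2}]
Let $U_0(x)=\cl\,x^-$, and for $k\ge0$ let
\begin{align*}
H_k(y)&=E\left[\ell(y-D_1)+\alpha U_k(\psi(y-D_1))\right],\\
U_{k+1}(x)&=\min_{y\ge x}\{c(y-x)+H_k(y)\}.
\end{align*}
Since $U_0\in\mathcal{V}(c)$, every $H_k$ has the properties (\ref{e3.6}) and (\ref{e3.7}). In particular $H_0(y)\ge\cu\,y^-$, so that by (\ref{e3.1}),
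$$
c(y-x)+H_0(y)\ge\cl\,(y-x)+\cl\,y^-\ge U_0(x)\qquad(y\ge x).
$$
Hence $U_1\ge U_0$. It follows that $U_k$ and $H_k$ increase with $k$, to limits $U$ and $H$.

Consider any policy with finite discounted cost $C(x)$ from the initial level $x$, and let $X_n$ and $Y_n$ be its levels before and after ordering in period $n$. Since $U_k$ is the value of the $k$-period problem with terminal cost $U_0$,
$$
U_k(x)\le C(x)+\alpha^kEU_0(X_{k+1}).
$$
By (A2), $\ell(w)\ge(1-\alpha)\cl\,w^-$ for all $w$. Thus
$$
\alpha^kEU_0(X_{k+1})\le(1-\alpha)^{-1}\alpha^kE\ell(Y_k-D_k)\to0,
$$
the convergence being due to $C(x)<\infty$. So $U(x)\le C(x)$ for every policy. Apply this to the policy $y(x)=x^+$. Its levels $Y_n$ stay in $[0,x^+]$, and $\ell$ is decreasing on $(-\infty,0]$, so that
$$
U(x)\le c(x^-)+\frac{1}{1-\alpha}\Big(Ec(D_1)+E\ell(-D_1)+\max_{[0,x^+]}\ell\Big).
$$
Therefore $U$ is finite, and by monotone convergence,
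$$
H(y)=E\left[\ell(y-D_1)+\alpha U(\psi(y-D_1))\right]<\infty.
$$

As an increasing limit of continuous functions, $H$ is lower semicontinuous. The pair $(c,H)$ is coercive, and each $H^{\gamma}$ inherits (\ref{e2.2}) from the functions $H_k^{\gamma}$. By Lemma \ref{l3.1}, the smallest minimizer $y^*(x)$ of $c(y-x)+H(y)$ over $y\ge x$ is a generalized $(s,S)$ rule. We claim that
\begin{equation}\label{e3.8}
c(y^*(x)-x)+H(y^*(x))\le U(x).
\end{equation}
Let $y^{(k)}$ attain the minimum that defines $U_{k+1}(x)$. These points are bounded because $(c,H_0)$ is coercive and $U(x)<\infty$. If $\bar y$ is a limit point, lower semicontinuity gives $c(\bar y-x)+H_j(\bar y)\le U(x)$ for each fixed $j$. Letting $j\to\infty$ proves (\ref{e3.8}). Iterating (\ref{e3.8}) and using $U\ge0$, we see that the stationary policy $y^*$ has cost at most $U(x)$. It is therefore optimal.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3.3}]
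Suppose $V_{n+1}\in\mathcal{V}(c_{n+1})$. Then (\ref{e3.6}) and (\ref{e3.7}) hold as before, and
$$
\widehat G_n^{\gamma}(y)=\min_{0\le d\le\bar d_n}\{r_n(d)+\gamma d+G_n^{\gamma}(y-d)\}.
$$
By Lemma \ref{l3.3}, this function is continuous and quasi-$K_{c_n}(\gamma)$-convex for $\gamma\in\Gamma_{c_n}$. For $\gamma=\cu_n$ it is decreasing on $(-\infty,0]$, by (\ref{e3.7}) and $d\ge0$. Also $\widehat G_n\ge0$ and $(c_n,\widehat G_n)$ is coercive. Lemmas \ref{l3.1} and \ref{l3.2}, applied to $\widehat G_n$, complete the induction. The smallest minimizer in (\ref{e3.5}) is a measurable pricing rule.
\end{proof}

\section{On the necessity of logconcavity}
In this section $\X=\R$. We show that the demand hypothesis in Theorem \ref{t3.1} cannot be relaxed, even for a single period and piecewise linear costs.

\begin{thm}\label{t4.1}
Let $D\ge0$ have a density and a finite mean, and suppose that $D$ is not logconcave. Then there exist $M>0$ and a function $c\in\mathcal{C}$, which is the minimum of three affine functions, with the following property. The problem $(\ref{e3.4})$ with $N=1$, $\alpha=\theta=1$, $D_1=D$ and
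\begin{equation}\label{e4.1}
c_1=c_2=c,\qquad\ell_1(x)=(\cu-\cl)x^-,\qquad V_2(x)=c((M-x)^+)
\end{equation}
satisfies {\upshape(A1)--(A3)} and $V_2\in\mathcal{V}(c)$, and there are levels $x_1<x_2$ such that not ordering is the only optimal action at $x_1$ but is not optimal at $x_2$. Hence no generalized $(s,S)$ rule is optimal.
\end{thm}

\begin{col}\label{c4.1}
Let $D\ge0$ have a density and a finite mean. A generalized $(s,S)$ policy is optimal in every problem $(\ref{e3.4})$ that satisfies the cost assumptions of Section 3 and has all demands distributed as $D$ if and only if $D$ is logconcave.
\end{col}

\begin{rem}
By subadditivity, the function $V_2$ in (\ref{e4.1}) is the value of a second period that has the same costs and a known demand $M$, and after which any backlog must be bought at cost $c$. So the example may also be read as a two-period problem with stationary costs.
\end{rem}

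The corollary is immediate from Theorems \ref{t3.1} and \ref{t4.1}. For the theorem we use the following lemma, in which $q_\varepsilon(t):=P(t<D\le t+\varepsilon)$.

\begin{lem}\label{l4.1}
If $D\ge0$ has a density and is not logconcave, then there exist $\varepsilon>0$ and $t_1<t_2$ such that $P(D\le t_1)>0$ and
\begin{equation}\label{e4.2}
q_\varepsilon(t_1)\,q_\varepsilon(t_2+\varepsilon)>q_\varepsilon(t_1+\varepsilon)\,q_\varepsilon(t_2).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t4.1}]
Take $\varepsilon,t_1,t_2$ from Lemma \ref{l4.1}, and write $q=q_\varepsilon$ and $x_1=t_1+\varepsilon$. The function $q$ is continuous and has integral $\varepsilon$. For $\lambda\ge0$ let
$$
\Phi_\lambda(y)=\int_{-\infty}^{y}\left[q(t-\varepsilon)-\lambda q(t)\right]dt.
$$

{\it Step 1.} We find $\lambda>0$ and $x_1<x_2<x_3$ such that
\begin{equation}\label{e4.3}
\Phi_\lambda(y)>\Phi_\lambda(x_1)\;\;\mbox{for all}\;\;y>x_1,\qquad\Phi_\lambda(x_3)<\Phi_\lambda(x_2).
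\end{equation}
By (\ref{e4.2}), there is a $\lambda_1\in(0,\infty)$ with $q(t_1)>\lambda_1q(t_1+\varepsilon)$ and $q(t_2)<\lambda_1q(t_2+\varepsilon)$. Therefore
$$
\lambda_0:=\inf\{q(t-\varepsilon)/q(t):t\ge x_1,\;q(t)>0\}<\lambda_1,
$$
and $\Phi_{\lambda_0}$ is increasing on $[x_1,\infty)$. Choose $\delta>0$ such that $q(t-\varepsilon)>\lambda_1q(t)$ on $[x_1,x_1+\delta]$. Then $\Phi_\lambda$ is strictly increasing on this interval for all $\lambda\le\lambda_1$, so that
$$
\eta:=\Phi_{\lambda_0}(x_1+\delta)-\Phi_{\lambda_0}(x_1)>0.
$$
Fix $\lambda\in(\lambda_0,\lambda_1)$ with $(\lambda-\lambda_0)\varepsilon<\eta$. For $y\ge x_1+\delta$,
$$
\Phi_\lambda(y)-\Phi_\lambda(x_1)\ge\eta-(\lambda-\lambda_0)\varepsilon>0,
$$
which gives the first part of (\ref{e4.3}). Since $\lambda>\lambda_0$, the derivative of $\Phi_\lambda$ is negative at some $x_2>x_1$. This gives the second part.

{\it Step 2.} Let $\pi=P(D\le t_1)>0$, $\cu=2(1+\lambda)/\pi$ and $M>x_3$, so that also $M>\varepsilon$. Define
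$$
c(z)=\cu z-(z-M+\varepsilon)^+-\lambda(z-M-\varepsilon)^+,\qquad z\ge0.
$$
Then $c\in\mathcal{C}$ is the minimum of three affine functions, $c(0+)=0$ and $\cl=\cu-1-\lambda>0$. The data (\ref{e4.1}) satisfy (A1)--(A3), and $V_2\in\mathcal{V}(c)$. We have
\begin{align*}
&\cu x+\ell_1(x)+V_2(x)\\
&\qquad=\cu M+(1+\lambda)x^--(\varepsilon-x)^+-\lambda(-\varepsilon-x)^++\cu(x-M)^+.
\end{align*}
This function has slopes $0,-\lambda,1,0,\cu$ on the five intervals determined by the points $-\varepsilon,0,\varepsilon,M$. Replacing $x$ by $y-D$ and taking expectations, we obtain
$$
\cu y+G_1(y)=\mbox{constant}+\Phi_\lambda(y)+\cu E(y-M-D)^+.
$$
Consequently, for $x\le M$ and $y>x$, the extra cost of ordering up to $y$ instead of not ordering is
\begin{align*}
\Lambda(x,y)&:=c(y-x)+G_1(y)-G_1(x)\\
&=\Phi_\lambda(y)-\Phi_\lambda(x)+\cu E(y-M-D)^+\\
&\qquad-(y-x-M+\varepsilon)^+-\lambda(y-x-M-\varepsilon)^+.
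\end{align*}
Since $t_1=x_1-\varepsilon$,
$$
\cu E(y-M-D)^+\ge\cu\,\pi\,(y-M-t_1)^+\ge(1+\lambda)(y-x_1-M+\varepsilon)^+.
$$
By (\ref{e4.3}), $\Lambda(x_1,y)\ge\Phi_\lambda(y)-\Phi_\lambda(x_1)>0$ for all $y>x_1$. On the other hand, $x_3<M$ gives $\Lambda(x_2,x_3)\le\Phi_\lambda(x_3)-\Phi_\lambda(x_2)<0$. A rule of the form (\ref{e1.2}) that orders at $x_2$ must also order at $x_1$, so no such rule is optimal.
\end{proof}

\section{Concluding remarks and the condition on shortage costs}
Under the cost assumptions of Section 3, logconcavity is exactly the property of a demand density that guarantees the optimality of a generalized $(s,S)$ policy. The exponential and uniform factors in \cite{P71,P72} can be dispensed with, since the preservation of quasi-$K$-convexity requires only the monotone ratio of Lemma \ref{l2.1}. The necessity statement concerns the whole class of problems in Section 3. It does not exclude weaker sufficient conditions for a subclass, such as the stationary problems with an infinite horizon. Positive lead times and negative demands are not treated here.

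Finally, we show that (A2) cannot be dropped, even for constant demand. Take $N=1$, $\alpha=\theta=1$ and $D_1=0$. Let $0<\cl<\cu$, $\beta=\cu-\cl$, $h>0$ and $0<b<\beta$, and let
\begin{gather*}
c_1(z)=c_2(z)=\cu z-\beta(z-M-1)^+,\\
\ell_1(x)=hx^++bx^-,\qquad V_2(x)=c_2((M-x)^+).
\end{gather*}
Here (A2) would require $b\ge\beta$, and the other assumptions hold. Choose $t>0$ with $(\beta-b)t>b$, and then $M$ with $h(M-t)\ge\beta t$. The function $g(x)=\cu x+\ell_1(x)+V_2(x)$ has slopes $\beta-b,\,-b,\,h,\,h+\cu$ on the four intervals determined by $-1,0,M$. At $x_1=-1-t$, the extra cost of ordering up to $y>x_1$ is
$$
g(y)-g(x_1)-\beta(y-M+t)^+.
$$
It is positive for $y\le0$ by the choice of $t$. It remains positive for $y>0$, because
$$
g(y)-g(0)=hy+\cu(y-M)^+\ge\beta(y-M+t)^+.
$$
At $x_2=-1/2$, however, ordering up to $0$ saves $b/2$. So no generalized $(s,S)$ rule is optimal, and the bound $b\ge\cu-\cl$ is sharp for $\alpha=\theta=1$.

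\section{Proofs of Lemmas \ref{l2.1}, \ref{l2.2}, \ref{l3.1}--\ref{l3.3} and \ref{l4.1}}

\begin{proof}[\bf Proof of Lemma \ref{l2.1}]
Fix $u<u'$. For $y<y'$, the points $y-u$ and $y'-u'$ lie between $y-u'$ and $y'-u$, and the two pairs have the same sum. So logconcavity gives
\begin{equation}\label{e6.1}
f(y-u)f(y'-u')\ge f(y-u')f(y'-u).
\end{equation}
For intervals $A$ and $B$ put
$$
[A,B]=P(u+D\in A)P(u'+D\in B)-P(u'+D\in A)P(u+D\in B).
$$
This expression is additive in each argument, and $[A,A]=0$. Integrating (or summing) (\ref{e6.1}) shows that $[A,B]\ge0$ when $A$ lies to the left of $B$. By (\ref{e2.3}), we can write $(y_1,y_2]=A\cup C$ and $(y_3,y_4]=C\cup B$, where $A,C,B$ are disjoint and possibly empty intervals, listed from left to right. Hence
$$
\omega_0(u)\omega_1(u')-\omega_0(u')\omega_1(u)=[A,C]+[A,B]+[C,B]\ge0.
$$
If $\omega_0+\omega_1$ is positive at both $u$ and $u'$, this inequality says that $R(u)\le R(u')$.
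\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l2.2}]
Let $\lambda$ be the supremum of $R(u)$ over all $u\le a$ at which $R$ is defined, with $\lambda=0$ if there is no such $u$. By Lemma \ref{l2.1}, $R(u)\ge\lambda$ at every $u>a$ at which $R$ is defined. If $\lambda=\infty$, it follows that $\omega_0=0$ on $(a,\infty)$.

Suppose $\lambda<\infty$. Then $\omega_1\le\lambda\omega_0$ on $(-\infty,a]$ and $\omega_1\ge\lambda\omega_0$ on $(a,\infty)$. On the set $\{u>a:\omega_1(u)>0\}$, the function $\rho=1-\lambda/R$ is increasing, takes values in $[0,1]$ and satisfies $\omega_1-\lambda\omega_0=\rho\,\omega_1$. Extend it to an increasing function on $(a,\infty)$ by taking its supremum over the points of this set to the left, or $0$ if there are none. At a point $u>a$ with $\omega_1(u)=0$ we have $\lambda\omega_0(u)=0$, so the identity holds there as well.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l3.1}]
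The function $y\mapsto c(y-x)+G(y)$ is lower semicontinuous on $[x,\infty)$ and tends to $\infty$, so it has a smallest minimizer $y(x)$. Let
$$
O=\{x:c(y-x)+G(y)<G(x)\;\mbox{for some}\;y>x\}=\{x:y(x)>x\}.
$$
Take $x\in O$ and $y=y(x)$. Let $\gamma$ be a supergradient of $c$ at $y-x$, and let $K=K_c(\gamma)$. Then $G^{\gamma}(x)>G^{\gamma}(y)+K$, so by (\ref{e2.2}),
\begin{equation}\label{e6.2}
G^{\gamma}(x')\ge G^{\gamma}(x)>G^{\gamma}(y)+K\qquad\mbox{for all}\;\;x'\le x.
\end{equation}

(i) Since $c(y-x')\le K+\gamma(y-x')$, (\ref{e6.2}) shows that every $x'\le x$ belongs to $O$. Next, $y\notin O$. Otherwise some $y'>y$ would satisfy $c(y'-y)+G(y')<G(y)$, and subadditivity would give $c(y'-x)+G(y')<c(y-x)+G(y)$. For $\X=\R$ the set $O$ is open, since $G$ is lower semicontinuous and $c$ is continuous on $(0,\infty)$. Therefore $O=(-\infty,s)$ for some $s\in\X\cup\{-\infty\}$, and $y(x)\ge s$ for $x<s$.

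Now let $x'<x<s$, and suppose that $y':=y(x')<y:=y(x)$. Since $y'\ge s>x$ and $y$ is the smallest minimizer at $x$,
$$
c(y-x)-c(y'-x)<G(y')-G(y)\le c(y-x')-c(y'-x').
$$
This contradicts the concavity of $c$, and (\ref{e1.2}) follows.

(ii) With $x$, $y$, $\gamma$ and $K$ as in (\ref{e6.2}), we have for every $y'>x$
$$
K+G^{\gamma}(y')-\gamma x\ge c(y'-x)+G(y')\ge c(y-x)+G(y)=K+G^{\gamma}(y)-\gamma x,
$$
and the second inequality is strict if $y'<y$. Together with (\ref{e6.2}), this shows that $y$ is the smallest minimizer of $G^{\gamma}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l3.2}]
Clearly $V\ge0$, and (\ref{e3.2}) follows from the subadditivity of $c$. For $\X=\R$, $V(x)$ is the smaller of $G(x)$ and $\min_{z\ge0}\{c(z+)+G(x+z)\}$. The expression in braces is jointly continuous. By coercivity, $z$ may be restricted to a fixed compact set when $x$ stays in a compact set. So $V$ is continuous.

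To prove (\ref{e3.3}), let $x'<x\le0$, and let $y$ attain the minimum for $V(x')$. If $y\ge x$, then by (\ref{e3.1}),
$$
V(x)\le c(y-x)+G(y)\le V(x')-\cl\,(x-x').
$$
If $y<x$, then $G(x)\le G(y)-\cu\,(x-y)$ by assumption, and $G(y)\le V(x')-\cl\,(y-x')$ by (\ref{e3.1}). Hence again $V(x)\le G(x)\le V(x')-\cl\,(x-x')$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l3.3}]
Continuity is clear. Let $a$ be a changeover of $F$ and let $d^*$ minimize $r$. We show that $a+d^*$ is a changeover of $\widehat F$. In each of the two cases below, $d'$ attains the minimum for $\widehat F(y')$. We choose $d$ between $d'$ and $d^*$, so that $r(d)\le r(d')$.

First let $y'<y\le a+d^*$. Take $d=d'$ if $d'\ge d^*$, and $d=\min\{d'+y-y',d^*\}$ otherwise. Then either $y-d=y'-d'$ or $y'-d'\le y-d\le a$. So $F(y-d)\le F(y'-d')$, and $\widehat F(y)\le\widehat F(y')$.

Next let $a+d^*\le y<y'$. Take $d=d'$ if $d'\le d^*$, and $d=\max\{d'+y-y',d^*\}$ otherwise. Then either $y-d=y'-d'$ or $a\le y-d\le y'-d'$. So $F(y-d)\le F(y'-d')+K$, and $\widehat F(y)\le\widehat F(y')+K$.
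\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l4.1}]
Suppose that no such $\varepsilon,t_1,t_2$ exist. Let $d_0$ be the left endpoint of the support of $D$. For $\varepsilon>0$ and $j\ge1$, put $u_j=d_0+j\varepsilon$ and $p_j=q_\varepsilon(u_j)$. Since $P(D\le u_j)>0$, the failure of (\ref{e4.2}) gives
$$
p_ip_{j+1}\le p_{i+1}p_j\qquad(1\le i<j).
$$
In particular $p_ip_{i+2}\le p_{i+1}^2$. Moreover, $p_i>0$ and $p_k>0$ with $k\ge i+2$ imply $p_{i+1}>0$. So $(p_j)$ is a logconcave sequence whose support is an interval. Define $f_\varepsilon=0$ on $(-\infty,u_1)$ and
$$
f_\varepsilon(u_j+\tau\varepsilon)=\varepsilon^{-1}p_j^{1-\tau}p_{j+1}^{\tau}\qquad(j\ge1,\;0\le\tau<1),
$$
with $0^0=1$. Then $f_\varepsilon$ is logconcave.

Let $x>d_0$ be a point at which the distribution function $F$ of $D$ is differentiable. For small $\varepsilon$ we have $u_j\le x<u_{j+1}$ for some $j\ge1$, and $f_\varepsilon(x)$ lies between $p_j/\varepsilon$ and $p_{j+1}/\varepsilon$. These are difference quotients of $F$ over intervals of length $\varepsilon$ within distance $2\varepsilon$ of $x$, so both tend to $F'(x)$ as $\varepsilon\downarrow0$. It follows that $f:=\liminf_{m\to\infty}f_{1/m}$ is a density of $D$. The inequality
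$$
f(\tau x+(1-\tau)x')\ge f(x)^{\tau}f(x')^{1-\tau}\qquad(0<\tau<1)
$$
passes to the lower limit whenever $f(x)$ and $f(x')$ are positive. It also shows that $f$ is finite everywhere, since otherwise $f$ would be infinite on an interval. Thus $D$ is logconcave, a contradiction.
\end{proof}

\end{document}
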